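# A short proof of the generalised principle of perturbative agreement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drago, Hack and Pinamonti showed that the time-ordered products of the massless scalar field on curved spacetimes extend, perturbatively in a potential, to time-ordered products satisfying perturbative agreement. They deduced that a quadratic term can be moved between the free action and an arbitrary interaction. We prove both statements directly from Bogoliubov's formula. The proof needs no counterterms, regularisation, Hadamard series or interacting star product.

## 1. Known results and what is new

Hollands and Wald [HW3] introduced perturbative agreement and proved it for changes of the source and, in dimension greater than two, of the metric. Their proof is an induction that isolates an anomaly at each step and absorbs it by a finite renormalisation. Perturbative agreement has since been established for gauge backgrounds [Za] and for potentials [Co]. These works treat the background exactly. Géré, Hack and Pinamonti [GHP] verified it for potentials in one particular analytic regularisation scheme.

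Drago, Hack and Pinamonti [DHP] instead define the massive products from the massless ones, using a map $\beta$ built from the classical and quantum Møller maps. Their main results are that these products satisfy all the axioms (Theorem 3.3) and obey the generalised principle (Theorem 4.1). Their proof has three stages:

1. Determine the interacting star product on regular functionals, and deduce that $\beta$ is a contraction exponential.
2. Extend this formula to local functionals by renormalising its graph expansion.
3. Check the axioms using that expansion and the Hadamard series.

Hawkins and Rejzner [HR] studied $\beta$ further. Brunetti, Dütsch, Fredenhagen and Rejzner [BDFR1, BDFR2] use the S-matrix formulation adopted below. They show that Bogoliubov's formula preserves the causality and dynamical relations, and describe the obstruction to perturbative agreement as a cocycle. Steps 1 and 2 below overlap with their work, and I claim no priority for those algebraic identities.

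**What is new** is a complete proof of both theorems of [DHP] that omits stages 1 and 2 and replaces stage 3. There are two main points.

* **Locality follows from causality.** Changing the potential outside a region changes the time-ordered products inside it by a homomorphism. This homomorphism fixes the linear fields, so it is the identity.
* **The microlocal axioms follow from a sign argument.** It suffices to look at the earliest and latest points of a graph.

The contraction formula for $\beta$ becomes a short corollary. No lemma of [DHP] is used. As in [DHP], the massless products are given, and the conclusion holds order by order in the potential. The application to thermal states in [DHP] is not discussed here.

## 2. Setting and statement

We use the signs of [DHP], put $\hbar=1$, and work with polynomial functionals. Section 5 removes the last restriction.

### Algebras

A *background* $b=(X,g,M,j)$ is a globally hyperbolic spacetime $(X,g)$ of dimension $d$, with real smooth functions $M$ and $j$. Its action is
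$$I_b(\phi)=\int\Big(\tfrac12 g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi+\tfrac12M\phi^2-j\phi\Big)\,d\mu_g .$$
Functional derivatives $A'$ are densities, and $\partial_\psi A=\langle A',\psi\rangle$ for $\psi\in C^\infty(X)$. The operator $P=I_b''$ has retarded and advanced Green operators $\Delta^R$ and $\Delta^A=(\Delta^R)^t$. Put $\Delta=\Delta^R-\Delta^A$.

Let $\mathcal V^+$ be the set of $(x,\xi;y,-\eta)$ such that $\xi$ is future-directed and null, and $(x,\xi)$, $(y,\eta)$ lie on the same bicharacteristic. A *Hadamard function* is a bidistribution $H$ with
$$H-H^t=i\Delta,\qquad \overline H=H^t,\qquad \mathrm{WF}(H)\subset\mathcal V^+ .$$

The algebra $\mathcal A_b$ consists of the finite sums $A(\phi)=\sum_k\langle u_k,\phi^{\otimes k}\rangle$ with compactly supported *microcausal* kernels. This means that no covector in $\mathrm{WF}(u_k)$ has all its entries in the closed future cone, or all in the closed past cone. The involution is complex conjugation. Juxtaposition denotes the star product
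$$AB=\sum_k\frac1{k!}\big\langle A^{(k)},H^{\otimes k}B^{(k)}\big\rangle ,$$
of which every $\partial_\psi$ is a derivation. The functionals supported in an open set $U$ form a subalgebra $\mathcal A_b(U)$.

We use three standard facts. Continuity always means sequential continuity for Hörmander's topology on kernels.

**(F1)** The product is associative and continuous in each factor, and every kernel is a limit of test functions [HW1, §2], [Hö, Theorem 8.2.3]. Test functions are in turn limits of sums of tensor products. Hence *a continuous unital homomorphism on $\mathcal A_b(U)$ is determined by its values on the linear fields* $\phi(f)=\int\phi f$.

**(F2)** The difference $w$ of two Hadamard functions is symmetric with wave front set in $\mathcal V^+$, hence smooth. The map $\alpha_w=\exp\frac12\langle w,\delta^2/\delta\phi^2\rangle$ is a continuous isomorphism between the two algebras and fixes the linear fields [HW1, §2]. We identify the algebras by it. If two backgrounds agree on a causally convex open set $N$, so do their Green operators, and we identify their algebras $\mathcal A(N)$ in the same way.

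**(F3)** A product of distributions exists if no nonempty sum of covectors, at most one from the wave front set of each factor, vanishes. Its wave front set then consists of such sums. Integrating out compactly supported variables keeps only covectors that vanish in those variables. Wave front relations of kernels compose accordingly, and the operations are continuous [Hö, Theorems 8.2.10–8.2.14]. Finally, if $(x,\xi;y,-\eta)\in\mathrm{WF}(\Delta^{R/A})$, then $(x,\xi)$ and $(y,\eta)$ are equal or lie on the same null bicharacteristic [Ra].

### Perturbations

As in [DHP], perturbations of the background are formal. A potential $M$ carries a formal parameter, which we suppress. Smooth families $b_s$ are constant outside a compact set. When $b_s$ is compared with $b_0$, everything attached to $b_s$ is replaced by its Taylor series in $s$. All statements hold order by order, and causal notions refer to the zeroth-order metric.

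For two backgrounds being compared, $Q=I_2-I_1$ is therefore a formal series without zeroth-order term. Its coefficients are real local functionals of degree at most two. Define
$$\rho(\phi)=\phi+\Delta_1^RQ'(\phi),\qquad \rho^*A=A\circ\rho .$$
Lemma 1 shows that $\rho^*:\mathcal A_1\to\mathcal A_2$ is an isomorphism.

### Axioms

A *time-ordered map* assigns an element $T(F_1,\dots,F_n)\in\mathcal A_b$ to local functionals $F_1,\dots,F_n$, with $T(\emptyset)=1$. It is symmetric, multilinear, and a distribution in the smearing functions. It depends on the functionals rather than on their densities, which is the Leibniz rule. We encode it in the formal series
$$S(F)=\sum_n\frac{i^n}{n!}\,T(F^{\otimes n}),\qquad S(F;G)=\frac{d}{d\tau}S(F+\tau G)\Big|_{\tau=0}.$$
Bogoliubov's relative S-matrix is
$$S^V(F)=S(V)^{-1}S(V+F).$$
Call $F$ *later than* $G$ if $\operatorname{supp}F\cap J^-(\operatorname{supp}G)=\emptyset$.

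A *graph* on $(x_1,\dots,x_n)$ is a finite family of edges $(a,c)$ with $a\ne c$ and $x_c\in J^-(x_a)$, each carrying an element $(x_a,\xi;x_c,-\eta)$ of $\mathcal V^+$. Thus an edge puts a future-directed covector at its later end and a past-directed one at its earlier end. Let $\xi_a$ be the sum of the covectors at the vertex $a$. The nonzero tuples $(x_a,\xi_a)_{a\le n}$ obtained in this way form the set $\mathcal V_n^T$. Since null covectors span, over the total diagonal this set consists of all nonzero tuples with $\sum_a\xi_a=0$.

The axioms of [DHP, §2.2] are the following.

**(C) Causality.** $S(F+G)=S(F)S(G)$ if $F$ is later than $G$.

**(U) Unitarity.** $S(F)^*=S(F)^{-1}$ for real $F$.

**(I) Field independence.** $\partial_\psi S(F)=S(F;\partial_\psi F)$. In particular, $\operatorname{supp}S(F)\subset\operatorname{supp}F$.

**(E) Field equation.** For every affine local functional $L$,
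$$S(F;L)=iS(F)L-\partial_{\Delta^AL'}S(F)=iL\,S(F)-\partial_{\Delta^RL'}S(F).$$
The two expressions on the right are equal because $H-H^t=i\Delta$. At $F=0$ the axiom says $T(L)=L$. In general it says that a linear factor is contracted with $\Delta^F=H+i\Delta^A$, which [DHP] build into the definition of the time-ordered product.

**(L) Locality and covariance.** Suppose causally convex open subsets of two backgrounds are identified with one set $N$ by an isometry preserving $M$, $j$ and the orientations. Then the two S-matrices agree in $\mathcal A(N)$ whenever $\operatorname{supp}F\subset N$.

**(Sc) Scaling.** For $\kappa>0$, put $b_\kappa=(X,\kappa^{-2}g,\kappa^2M,\kappa^{(d+2)/2}j)$ and $(\sigma_\kappa A)(\phi)=A(\kappa^{(d-2)/2}\phi)$. Then $\sigma_\kappa I_{b_\kappa}=I_b$, so $\sigma_\kappa:\mathcal A_{b_\kappa}\to\mathcal A_b$ is an isomorphism. Each coefficient of ${}^\kappa\!S_b=\sigma_\kappa\circ S_{b_\kappa}\circ\sigma_\kappa^{-1}$ must be a polynomial in $\log\kappa$.

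**(W) Microlocal spectrum condition and smoothness** [HW2, T3 and T4]. Let $\Phi_1,\dots,\Phi_n$ be polynomials in $\phi$ and its derivatives, with smooth coefficients. Then
$$t(x_1,\dots,x_n)=T\big(\Phi_1(x_1),\dots,\Phi_n(x_n)\big)\big|_{\phi=0}\tag{1}$$
has wave front set in $\mathcal V_n^T$. Moreover, for a smooth family $b_s$, if $H_s$ is of type $\mathcal V^+$, then $t_s$ is of type $\mathcal V_n^T$. Here a family is *of type* $\Gamma$ if every covector in its joint wave front set lies in $\Gamma$ once its $ds$-component is deleted. In particular, what remains is nonzero.

**(PA) Perturbative agreement.** $S_2=\rho^*S_1^Q$.

Axiom 7 of [DHP] asks for smooth or analytic dependence on the background, and (W) contains the smooth version. The analytic version [HW2, T5] concerns only analytic backgrounds. A compactly supported analytic potential is zero, so that version, if assumed, is inherited in the theorem below.

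### The theorem

> **Theorem.**
>
> **(a)** Let time-ordered maps $S_0$ be given on the backgrounds with $M=0$. Assume that they satisfy the axioms above, with (PA) required for changes of $g$ and $j$. For real $M\in C_c^\infty(X)$ define
> $$S_M=\rho^*S_0^{Q_M},\qquad Q_M=\tfrac12\int M\phi^2\,d\mu_g .\tag{2}$$
> Then the maps $S_M$ satisfy all the axioms, including (PA) for changes of $g$, $M$ and $j$.
>
> **(b)** Let $S_1,S_2$ be any time-ordered maps satisfying (PA), where $Q$ may change the metric, potential and source. Then, for every local interaction $V$,
> $$S_2^V=\rho^*S_1^{Q+V}.\tag{3}$$

Here is the translation into the notation of [DHP]. Their classical Møller map is $\mathscr R_{1,Q}=(\rho^*)^{-1}$. Their quantum Møller map with interaction $T(V)$ sends $S(F)$ to $S^V(F)$. By (I) and (E), $T(Q)-Q$ is a constant, which cancels in Bogoliubov's formula. So $\beta=\mathscr R_{1,Q}^{-1}\circ\mathscr R^\hbar_{1,Q}$ sends $S_1(F)$ to $\rho^*S_1^Q(F)$, and (PA) reads $T_2=\beta\circ T_1$.

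Part (a) is therefore their Theorem 3.3. Part (b) is their Theorem 4.1, namely that
$$\mathscr R^\hbar_{1,Q+T_1(V)}=\mathscr R_{1,Q}\circ\mathscr R^\hbar_{2,T_2(V)}\circ\beta\tag{4}$$
on time-ordered products.

## 3. Two elementary lemmas

Both lemmas are well known; see [HW3, DHP] for the first and [EG] for the second. We include their proofs. Write $q=Q''=P_2-P_1$, and let $r=1+\Delta_1^Rq$ be the linear part of $\rho$. Both $r$ and $\rho$ are invertible formal series.

**Lemma 1.**

1. $r\Delta_2^R=\Delta_1^R$ and $\Delta_2^Ar^t=\Delta_1^A$.
2. For three backgrounds, $\rho_{12}\circ\rho_{23}=\rho_{13}$.
3. If $H_1$ is a Hadamard function, so is $H_2=r^{-1}H_1(r^t)^{-1}$. With these choices, $\rho^*:\mathcal A_1\to\mathcal A_2$ is a continuous $*$-isomorphism, compatible with changes of $H_1$ as in (F2).

*Proof.* Since $P_1r=P_2$, the function $r\Delta_2^Rf$ solves $P_1u=f$. It has past-compact support, so it equals $\Delta_1^Rf$. Transposition gives the rest of 1. It follows that
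$$\rho_{12}\big(\phi+\Delta_2^RQ_{23}'(\phi)\big)=\rho_{12}(\phi)+\Delta_1^RQ_{23}'(\phi)=\rho_{13}(\phi),$$
which is 2.

For 3, we have $r\Delta_2^Rr^t=\Delta_1^R+\Delta_1^Rq\Delta_1^A$. The last term is symmetric, so $r\Delta_2r^t=\Delta_1$, and hence $H_2-H_2^t=i\Delta_2$. Each higher coefficient of $r^{\pm1}$ is real, and is a sum of compositions of the unperturbed $\Delta^R$ with compactly supported differential operators. By (F3), these operators and their transposes fix covectors or move them along null bicharacteristics. They therefore preserve the Hadamard and microcausal conditions, and act continuously.

Finally, the chain rule gives $(\rho^*A)^{(k)}=(r^t)^{\otimes k}A^{(k)}\circ\rho$. Since $rH_2r^t=H_1$, this yields $\rho^*(AB)=(\rho^*A)(\rho^*B)$. It also yields $\alpha_w\rho^*=\rho^*\alpha_{rwr^t}$. ∎

**Lemma 2.** If $S$ satisfies (C), so does $S^V$.

*Proof.* For $F$ later than $G$ we must show that
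$$S(V+F+G)=S(V+F)\,S(V)^{-1}S(V+G).$$
Suppose first that $V=V_++V_-$, with each of $F,V_+$ later than each of $G,V_-$. Then (C) turns both sides into $S(F+V_+)S(V_-+G)$.

In general, the identity of order $k$ in $V$ is an identity of distributions in the $k$ integration points, so it suffices to check it near each $(y_1,\dots,y_k)$. Assign the $a$-th factor to $V_-$ if $y_a\in J^-(\operatorname{supp}G)$, and to $V_+$ otherwise. The causal relation is transitive and closed, so on small neighbourhoods this is a splitting of the required kind. ∎

## 4. Proof of the theorem

### Step 1. Part (b) and perturbative agreement

Cancelling $S(Q)S(Q)^{-1}$ gives
$$(S^Q)^V=S^{Q+V}.\tag{5}$$
Since $\rho^*$ is a homomorphism, this proves (b).

Suppose (PA) holds for the pair $(1,2)$. Take $V=Q_{23}$ in (3) and use Lemma 1:
$$\rho_{23}^*S_2^{Q_{23}}=\rho_{23}^*\rho_{12}^*S_1^{Q_{13}}=\rho_{13}^*S_1^{Q_{13}}.$$
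So (PA) holds for $(2,3)$ exactly when it holds for $(1,3)$. As (PA) is reflexive, it is an equivalence relation.

Definition (2) relates $(g,M,j)$ to $(g,0,j)$. By the product rule, this remains true after Taylor expansion along a family. The massless backgrounds being compared are related by hypothesis. This proves (PA) in part (a).

### Step 2. The algebraic axioms

This step works for any $Q$. Let $S$ satisfy (C), (U), (I) and (E) on background 1, and put $\tilde S=\rho^*S^Q$.

Symmetry and the Leibniz rule are built into this formula. Axiom (C) follows from Lemma 2. Axiom (U) holds because $S(Q)$ and $S(Q+F)$ are unitary and $\rho^*$ is a $*$-homomorphism.

*Field independence.* The functional $L=\partial_\psi Q$ is affine, with $L'=q\psi$. By (I) and the second form of (E),
$$\partial_\psi S(Q+F)=S(Q+F;\partial_\psi F)+iL\,S(Q+F)-\partial_{\Delta_1^Rq\psi}S(Q+F).$$
Moving the last term to the left gives
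$$\partial_{r\psi}S(Q+F)=S(Q+F;\partial_\psi F)+iL\,S(Q+F).$$
The case $F=0$ yields $\partial_{r\psi}\big(S(Q)^{-1}\big)=-iS(Q)^{-1}L$. When we differentiate $S(Q)^{-1}S(Q+F)$, the two terms containing $L$ therefore cancel:
$$\partial_{r\psi}S^Q(F)=S^Q(F;\partial_\psi F).$$
Since $\partial_\psi\rho^*=\rho^*\partial_{r\psi}$, this is (I) for $\tilde S$.

*Field equation.* Given (I), axiom (E) is equivalent to
$$S\big(F;\,L+\partial_{\Delta^AL'}F\big)=iS(F)L\quad\text{for all affine }L.\tag{6}$$
Replace $F$ by $Q+F$ in (6), and put $\tilde L=\rho^*L$. The definition of $\rho$ and Lemma 1 give
$$L+\partial_{\Delta_1^AL'}Q=\tilde L,\qquad \Delta_1^AL'=\Delta_2^A\tilde L'.$$
Multiplying on the left by $S(Q)^{-1}$ and applying $\rho^*$ now gives (6) for $\tilde S$, $\tilde L$ and $\Delta_2^A$. Every affine local functional is of the form $\tilde L$, so $\tilde S$ satisfies (E).

### Step 3. Locality and covariance

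Let $N$ be as in (L). Choose an open set $U\supset\operatorname{supp}F$ with compact closure $K\subset N$. The compact set $J^+(K)\cap J^-(K)$ lies in $N$.

First suppose that the two backgrounds differ only in their potentials $M$ and $\hat M$, which agree on $N$. The support of $\hat M-M$ is covered by the open sets $X\setminus J^-(K)$ and $X\setminus J^+(K)$. A partition of unity gives
$$Q:=Q_{\hat M}-Q_M=Q_++Q_-,\qquad \operatorname{supp}Q_\pm\cap J^\mp(K)=\emptyset .$$
For every $F$ supported in $U$, $Q_+$ is later than $F$, and $F$ is later than $Q_-$. By (5), Lemma 2 and (C),
$$S_M^Q(F)=\big(S_M^{Q_-}\big)^{Q_+}(F)=S_M^{Q_-}(F)=S_M(Q_-)^{-1}S_M(F)\,S_M(Q_-).$$
Step 1 then gives
$$S_{\hat M}(F)=\gamma\big(S_M(F)\big),\qquad \gamma(A)=\rho^*\big(S_M(Q_-)^{-1}A\,S_M(Q_-)\big).\tag{7}$$
The map $\gamma$ is a continuous unital homomorphism and does not depend on $F$.

Take $F=\phi(f)$ in (7). By Step 2, both theories satisfy $T(\phi(f))=\phi(f)$. The first-order term of (7) therefore says that $\gamma$ fixes the linear fields in $U$. By (F1), $\gamma$ coincides on $\mathcal A_M(U)$ with the identification (F2). So (7) is the assertion of (L).

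In the general case, choose $\chi\in C_c^\infty(N)$ equal to $1$ on $J^+(K)\cap J^-(K)$. Apply the first case to the causally convex open set $I^+(K)\cap I^-(K)\supset U$. It allows us to replace the potential by $\chi M$ on both spacetimes.

Now $Q_{\chi M}$ and $F$ are both supported in $N$. By (L) for the massless theory, $S_0^{Q_{\chi M}}(F)\in\mathcal A(N)$ is the same on both spacetimes. The action of $\rho^*$ on $\mathcal A(N)$ is also the same, because $(\rho\phi)|_N$ involves only $\phi|_N$, $\chi M$ and the retarded Green operator of $N$. This proves (L).

### Step 4. Scaling

The functional $Q_M$ and the map $\rho$ are determined by the two actions, and $\sigma_\kappa$ carries the rescaled actions to the original ones. Hence
$${}^\kappa\!S_M=\rho^*\big({}^\kappa\!S_0\big)^{Q_M}.$$
Each coefficient on the right is a finite sum of products of polynomials in $\log\kappa$. This proves (Sc).

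### Step 5. The microlocal axioms

**A sign observation.** Consider a graph, possibly with *half-edges*, by which we mean extra past-directed null covectors attached to vertices. Call an edge *long* if its ends are distinct points of $X$. For $p\in X$, let $\xi(p)$ be the sum of all covectors at all vertices located at $p$. Edges that are not long contribute zero to $\xi(p)$. Order points by a time function. Then:

> **(∗)** At an earliest point $p$ touched by a long edge or a half-edge, $\xi(p)\neq0$. If there are no half-edges, then also $\xi(p)\ne0$ at a latest point touched by a long edge.

Indeed, $\xi(p)$ is a nonempty sum of past-directed covectors in the first case, and of future-directed covectors in the second.

**Wick expansion.** By (I) and Taylor's formula at $\phi=0$, the product $T(\Phi_1(x_1),\dots,\Phi_n(x_n))$ is a finite sum of distributions of the form (1), each multiplied by a monomial in the $\partial^\alpha\phi(x_a)$.

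One consequence is that a smooth change of $H$ only adds smooth multiples of such distributions to $t$. We may therefore use any $H_1$ for the massless theory, and the function $H_2$ of Lemma 1 for the massive one.

Another is Wick's theorem. The star product of two time-ordered products, evaluated at $\phi=0$, is a finite sum of terms
$$t'(x_I)\;t''(x_J)\prod\partial^\alpha H(x_a,x_c),\qquad a\in I,\ c\in J,\tag{8}$$
where $t'$ and $t''$ are of the form (1).

Now let $t$ be a distribution (1) of the massive theory.

**On the total diagonal.** In (2) we have $\rho(0)=0$ and $S_0(Q_M)^{-1}=S_0(Q_M)^*$. So each order of $t$ is a finite sum of terms
$$\int \overline{t'(y)}\;t''(z,x)\prod\partial^\alpha H_1(y_a,\cdot\,)\;m(y,z)\,dy\,dz .$$
Here $y$ and $z$ are tuples of points, $m$ is a test function, and $t',t''$ belong to the massless theory. Each factor $H_1$ joins a $y$-variable to a $z$- or $x$-variable.

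Consider a sum of covectors of these factors whose $y$-components vanish. Complex conjugation reverses the sign of a wave front set. The negatives of the $y$-components therefore come from a graph for $t'$, with one half-edge for each contributing factor $H_1$. By (∗) there are no half-edges. Thus no factor $H_1$ contributes, and then neither does $\overline{t'}$.

Only a covector of $t''$ remains. This verifies the product criterion in (F3). It also shows that every $(x,\xi)\in\mathrm{WF}(t)$ comes from some
$$(z,0;x,\xi)\in\mathrm{WF}(t'')\subset\mathcal V^T .$$

Let $x=(p,\dots,p)$, and take a graph representing this covector. Its total covector vanishes at every point other than $p$. By (∗), a long edge would produce two distinct points with nonzero total covector. So there are no long edges, and $\sum_a\xi_a=\xi(p)=0$. This is the required bound on the total diagonal, and it settles the case $n=1$.

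**Off the total diagonal.** We use induction on $n$, as in [BF]. Given $x$, let $I$ be the set of indices located at one latest point, and let $J\neq\emptyset$ be its complement. Near $x$ we have $x_a\notin J^-(x_c)$ for all $a\in I$ and $c\in J$. By (C), $t$ is there a sum of terms (8), with $H=H_2$.

The induction hypothesis gives graphs for the covectors of $t'$ and $t''$. A covector of a factor $H_2$ is a long edge whose later end is in $I$. So every sum of covectors comes from a graph. If the sum vanishes, (∗) shows that no factor $H_2$ contributes. Then neither $t'$ nor $t''$ contributes, since their variables are disjoint. By (F3), $\mathrm{WF}(t)\subset\mathcal V_n^T$.

**Families.** Given a massive Hadamard family of type $\mathcal V^+$, let $H_1$ be its part of order zero in $M$. The massless Green operators satisfy the bound in (F3) as a family. Off the diagonal, they are locally $0$ or $\pm i(H_1-H_1^t)$. On the diagonal, apply the massless axiom (W) to $T(\phi(x),\phi(y))|_{\phi=0}=H_1+i\Delta^A$.

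The proof of Lemma 1 now shows that $H_2$ is of type $\mathcal V^+$. As in (F2), it differs from the given family by a jointly smooth function, so we may use $H_2$.

The two arguments above used only the spacetime components of covectors. For a family of type $\mathcal V^+$ or $\mathcal V^T$, no covector in the wave front set has vanishing spacetime components. Both arguments therefore apply unchanged and show that $t_s$ is of type $\mathcal V_n^T$.

This proves (W) and completes the proof of the theorem. ∎

## 5. Complements

**The contraction formula** [DHP, Theorem 3.2]. For linear $L$, axiom (E) is a differential equation for $\tau\mapsto S(\tau L)$. Its solution, with pointwise exponentials, is
$$S(L)=e^{\,iL-\frac12\langle L',\Delta^FL'\rangle}=\alpha_{\Delta^F}\big(e^{iL}\big).$$
By Step 2, this holds for both $S_1$ and $\rho^*S_1^Q=\beta\circ S_1$, for any $Q$. Hence
$$\beta=\alpha_{\Delta_2^F-\Delta_1^F}$$
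on products of linear fields. By continuity it holds on all *regular* functionals, meaning those with smooth kernels.

**Regular factors.** In [DHP], the time-ordered products in (4) may also have regular factors, which are multiplied by contraction with $\Delta^F$. By the formula for $S(L)$, a regular polynomial functional is a limit of sums of time-ordered products of linear fields, with kernels converging in $C_c^\infty$. By (E), such factors are covered by (3). Both sides of (4) are continuous in these kernels, so (4) holds with regular factors too.

**Non-polynomial functionals.** These are admitted in [DHP] by restoring $\hbar$ as a formal variable. The lemmas and algebraic identities above are unchanged, and (Sc) and (W) concern polynomial fields only.

It remains to consider the density arguments in Step 3 and in this section. Each compares two maps that are linear in a functional $A$. At a fixed order in the formal variables, their values at $\phi$ depend on only finitely many derivatives $A^{(k)}(\phi)$. We may therefore replace $A$ by a Taylor polynomial at $\phi$, for which the identities have been proved.
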